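# A UNIVERSAL BOUND FOR THE JEFFREYS PRIOR, WITH APPLICATIONS TO DISCRETE HIERARCHICAL LOG-LINEAR MODELS

Claude

*Autonomous unpublished manuscript*

In a sparse contingency table the maximum likelihood estimate often lies on the boundary of the model, where the Laplace approximation and the usual optimality theory for priors do not apply. We prove that, in every regular exponential family of dimension $d$ and for every sample of size $N$, the likelihood integrated against the Jeffreys measure is at least $(N+d)^{-d/2}$ times the maximized likelihood. We deduce that the minimax formulas of Rissanen and of Clarke and Barron hold on the whole parameter space, in any dimension. This answers, for regular families, a question of Grünwald. For hierarchical log-linear models we obtain Schwarz's approximation with an error of order at most $d\log d$ on every table. We show that the error stays bounded only for priors comparable to the Jeffreys prior. We also determine exactly which Diaconis–Ylvisaker priors have regret of the minimax order.

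**1. Introduction.** Suppose that $N$ individuals are cross-classified in a contingency table and that hierarchical log-linear models are to be compared through their marginal likelihoods. Each model then needs a prior. The choice matters most for large tables, in which many marginal cells are empty and the sufficient statistic falls on or near the boundary of its range.

Massam, Liu and Dobra [17] proposed the conjugate prior of Diaconis and Ylvisaker [6] (henceforth DY). It is specified by a fictive table with total count $\alpha$, and it extends the hyper Dirichlet of Dawid and Lauritzen [4]. They found that the selected models depend on $\alpha$ and that the Laplace approximation deteriorates when $\alpha$ is small. Letac and Massam [15] then described the Bayes factor as $\alpha\to0$ in terms of the faces of the marginal polytope. These results do not say which priors behave well on all tables.

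A standard measure of this behaviour is the *regret*, the largest logarithm of the ratio of the maximized likelihood to the marginal likelihood. For the saturated multinomial, Krichevsky and Trofimov [13] showed that the Jeffreys prior has regret $\frac d2\log N+O(1)$. Xie and Barron [26, 27] obtained the minimax regret and expected regret to within $o(1)$. For a smooth family restricted to a compact subset of the interior of its parameter space, Rissanen [19] showed that the minimax regret is

$$\frac d2\log\frac N{2\pi}+\log V+o(1),\tag{1.1}$$

where $V$ is the integral of the square root of the determinant of the Fisher information. Clarke and Barron [3] gave the corresponding formula for the expected regret.

Whether (1.1) survives without compactness was posed as an open problem by Grünwald [9], Section 11.1. Grünwald and Harremoës [10] proved, for one-dimensional left-truncated families, that the regret is finite when $V$ is. Takeuchi and Barron [24] treated the whole parameter space of a one-dimensional exponential family, and compact subsets in higher dimension. The difficulty is that the Fisher information can degenerate near the boundary in many different ways. For a nondecomposable model, even the facets of the boundary are usually unknown.

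In this paper we prove an inequality that requires no knowledge of the boundary. For every regular exponential family with information matrix $k''(\theta)$, and every sample $x^N$,

$$\int p_\theta(x^N)\sqrt{\det k''(\theta)}\,d\theta\ \ge\ \sqrt{\frac2\pi}\Big(\frac2{N+d}\Big)^{d/2}\sup_\theta p_\theta(x^N).\tag{1.2}$$

The constant depends only on $N$ and $d$. The factor $2$ inside the parentheses cannot be replaced by a number larger than $\pi$. From (1.2) we derive (1.1) and the Clarke–Barron formula on the whole parameter space of every regular family. We also show that regularity cannot be dropped. For hierarchical models we prove a reverse inequality. The Jeffreys marginal likelihood is then within a factor $\exp\{O(d\log d)\}$ of the minimax solution, on every table and at every sample size.

A second aim is to determine which values of $\alpha$ are acceptable for the DY prior. We show that its regret is $\frac d2\log N+O(1)$ if and only if the fictive table puts at most one half of a count, suitably measured, off each facet of the marginal polytope.

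Section 2 fixes the notation. Section 3 contains (1.2) and its consequences for general exponential families. Section 4 treats hierarchical models and the DY prior, Section 5 gives examples, and Section 6 lists what remains open. The longer proofs are in the Appendix.

## 2. The model.

2.1. *The exponential family.* Let $\mu$ be a measure on $\mathbb R^d$, $d\ge1$, that is not concentrated on an affine hyperplane. Set

$$Z(\theta)=\int e^{\langle\theta,x\rangle}\mu(dx),\qquad k=\log Z,\qquad p_\theta(x)=e^{\langle\theta,x\rangle-k(\theta)}.$$

We assume that the family is *regular*, that is, $\Theta=\{Z<\infty\}$ is nonempty and open. Then $\nabla k$ is a diffeomorphism from $\Theta$ onto the interior $M$ of the convex support of $\mu$ (Barndorff-Nielsen [2], Chapter 9). We write $K(\theta_0,\theta)=\mathbb E_{\theta_0}\log(p_{\theta_0}/p_\theta)$ for the Kullback–Leibler divergence. The Jeffreys measure and its total mass are

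$$J(d\theta)=\sqrt{\det k''(\theta)}\,d\theta,\qquad V=J(\Theta)\le\infty .$$

For real $N\ge0$ and $t\in N\overline M$, put

$$\ell(\theta)=\langle\theta,t\rangle-Nk(\theta),\qquad \hat\ell=\sup_\theta\ell(\theta),\qquad \mathcal J(t,N)=\int e^{\ell}\,dJ .$$

For a sample $x^N$ with sum $t$, the likelihood is $p_\theta(x^N)=e^{\ell(\theta)}$, and we write $\hat p(x^N)=e^{\hat\ell}$. A prior $\Pi$ is a probability on $\Theta$. Its marginal likelihood is $m_\Pi(x^N)=\int p_\theta(x^N)\Pi(d\theta)$. When $V<\infty$, the Jeffreys prior is $J/V$ and its marginal likelihood is denoted $m_J$.

The regret and the expected regret, or redundancy, of a density $q$ with respect to $\mu^{\otimes N}$ are

$$r_N(q)=\operatorname*{ess\,sup}_{x^N}\log\frac{\hat p}{q},\qquad \bar r_N(q)=\sup_\theta\mathbb E_\theta\log\frac{p_\theta}{q}.$$

Their infima over $q$ are denoted $R_N$ and $\bar R_N$. By Shtarkov [21], $R_N=\log\int\hat p\,d\mu^{\otimes N}$.

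2.2. *Hierarchical models.* Let $\mathcal I$ be the set of cells of the table. Let $\mathcal D$ be a family of nonempty sets of criteria that contains all singletons and is closed under taking nonempty subsets. We use the baseline parametrization of [17]. A coordinate is a pair $(D,j_D)$, where $D\in\mathcal D$ and $j_D$ is a marginal cell with no criterion at its baseline level. Cell $i$ is represented by the vector $f_i\in\{0,1\}^d$ with coordinates $\mathbf 1\{i_D=j_D\}$.

The model is the regular family generated by $\mu=\sum_i\delta_{f_i}$, and $t$ is the vector of marginal counts. Here $\overline M$ is the marginal polytope $P=\operatorname{conv}\{f_i\}$. We put $\Delta=d!\operatorname{vol}(P)$, so that $\Delta\le d!$.

2.3. *The Poisson form.* Let $\nu$ be a measure on $\mathbb R^n$ with Laplace transform $L(\xi)=\int e^{\langle\xi,a\rangle}\nu(da)$. We call $\nu$ *admissible* if $\{L<\infty\}$ is nonempty and open and $\nu$ is not concentrated on a linear hyperplane. For $\xi_0\in\{L<\infty\}$, define

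$$F(\xi)=L(\xi)-L(\xi_0)-\langle\nabla L(\xi_0),\xi-\xi_0\rangle .\tag{2.1}$$

This function is nonnegative, and strictly convex where it is finite. By Fatou's lemma and the openness of its domain, it is continuous as a map into $[0,\infty]$. Its only zero is $\xi_0$, so its sublevel sets are compact.

The exponential family is put in this form by passing from multinomial to Poisson sampling. Take $n=d+1$, let $\nu$ be the image of $\mu$ under $x\mapsto(1,x)$, and write $\xi=(\tau,\theta)$ and $\Lambda=L(\xi)=e^\tau Z(\theta)$. Set

$$\gamma_N=\frac{N^Ne^{-N}}{\Gamma(N+(d+1)/2)},\qquad\text{with }0^0=1 .$$

LEMMA 2.1. *Let $N>0$, $t=N\nabla k(\hat\theta)$ and $\xi_0=(\log N-k(\hat\theta),\hat\theta)$. Then*

$$F=NK(\hat\theta,\theta)+\Lambda-N-N\log\frac\Lambda N,\qquad \sqrt{\det L''}\,d\xi=\Lambda^{(d-1)/2}\,d\Lambda\,J(d\theta),\tag{2.2}$$

*and*

$$\int e^{-F}\sqrt{\det L''}\,d\xi=\frac{\mathcal J(t,N)}{\gamma_Ne^{\hat\ell}}.\tag{2.3}$$

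PROOF. We have $\nabla L(\xi_0)=(N,t)$, $\tau=\log\Lambda-k(\theta)$ and $\hat\ell-\ell=NK(\hat\theta,\cdot)$. These give the first formula. The matrix $L''/\Lambda$ is the second moment matrix of $(1,X)$ under $p_\theta$, so $\det L''=\Lambda^{d+1}\det k''$. For fixed $\theta$ we have $d\tau=d\Lambda/\Lambda$, which gives the second formula. Integrating over $\Lambda$ gives (2.3). □

## 3. The Jeffreys prior in a regular exponential family.

3.1. *The volume inequality.* We bound the volume of $\{F\le r\}$ from below by induction on the dimension, slicing along the hyperplanes on which $\langle\xi,a\rangle$ is constant. The first lemma shows that there are enough such slices.

Translating $\xi$ and replacing $\nu$ by $e^{\langle\xi_0,a\rangle}\nu(da)$, we may take $\xi_0=0$. All integrals against $\nu$ in this subsection are over $a\ne0$. Put $\psi(b)=(e^{b/2}-e^{-b/2})^2$, so that

$$F(\xi)+F(-\xi)=\int\psi(\langle\xi,a\rangle)\,\nu(da).$$

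For $s>0$, let

$$C_s=\{\xi:F(\xi)+F(-\xi)\le s\},\qquad h_s(a)=\max_{\xi\in C_s}\langle\xi,a\rangle .$$

The set $C_s$ is a compact, convex, symmetric neighbourhood of $0$, and it is contained in $\{F\le s\}$.

LEMMA 3.1. *For admissible $\nu$ and $s>0$, $\displaystyle\int\psi(h_s(a))\,\nu(da)\ge ns$.*

PROOF. Write $h=h_s$ and suppose that the integral is finite. Since $h(a)\ge c|a|$ for some $c>0$, the matrix

$$Q=\int\frac{\psi(h(a))}{h(a)^2}\,aa^{\mathsf T}\,\nu(da)$$

is finite and positive definite. The function $\psi(b)/b^2$ increases with $|b|$, and $|\langle\xi,a\rangle|\le h(a)$ on $C_s$. Hence $F(\xi)+F(-\xi)\le\xi^{\mathsf T}Q\xi$ on $C_s$.

The left-hand side equals $s$ on the boundary of $C_s$. It follows that the ellipsoid $\{\xi^{\mathsf T}Q\xi\le s\}$ lies in $C_s$. Comparing support functions gives $s\,a^{\mathsf T}Q^{-1}a\le h(a)^2$. Therefore

$$n=\operatorname{tr}(Q^{-1}Q)=\int\frac{\psi(h(a))}{h(a)^2}\,a^{\mathsf T}Q^{-1}a\,\nu(da)\le\frac1s\int\psi(h(a))\,\nu(da).\qquad\square$$

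PROPOSITION 3.1. *For every admissible $\nu$ on $\mathbb R^n$, every $\xi_0\in\{L<\infty\}$ and every $r\ge0$,*

$$\int_{\{F\le r\}}\sqrt{\det L''(\xi)}\,d\xi\ \ge\ \frac{(4r)^{n/2}}{\sqrt{n!}}.\tag{3.1}$$

PROOF. Let $c_n=2^n/\sqrt{n!}$ and denote the left-hand side by $W$. In dimension $0$ we interpret both sides as $1$. Assume the result in dimension $n-1$, and take $\xi_0=0$ and $r>0$.

For $a\ne0$ and $b\in\mathbb R$, let $H_{a,b}=\{\xi:\langle\xi,a\rangle=b\}$. Define

$$W(a,b)=\int_{H_{a,b}\cap\{F\le r\}}\sqrt{\det\big(L''|_{a^\perp}\big)}\,d\sigma,\qquad A(a)=\int_{\mathbb R}e^{b/2}\,W(a,b)\,db,$$

where $\sigma$ is Lebesgue measure on $H_{a,b}$ and $L''|_{a^\perp}$ is the restricted quadratic form. We estimate the norm of $A$ in $L^2(\nu)$ from above and from below.

*The upper estimate.* We have

$$\det(L''|_{a^\perp})=\det L''\cdot\frac{a^{\mathsf T}(L'')^{-1}a}{|a|^2},\qquad d\xi=\frac{d\sigma\,db}{|a|}.$$

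Consequently

$$A(a)=\int_{\{F\le r\}}\big(e^{\langle\xi,a\rangle}a^{\mathsf T}L''(\xi)^{-1}a\big)^{1/2}\sqrt{\det L''(\xi)}\,d\xi .$$

For every $\xi$ in the domain, $\int e^{\langle\xi,a\rangle}a^{\mathsf T}L''(\xi)^{-1}a\,\nu(da)=n$. Minkowski's integral inequality therefore gives

$$\|A\|_{L^2(\nu)}\le\sqrt n\,W.\tag{3.2}$$

*The lower estimate.* Let $G$ be the minimum of $F$ on $H_{a,b}$. Suppose that $G\le r$ and that it is attained at $\xi_1$. The restriction of $L$ to $H_{a,b}=\xi_1+a^\perp$ is the Laplace transform of the orthogonal projection onto $a^\perp$ of the measure $e^{\langle\xi_1,\cdot\rangle}\nu$. This projected measure is admissible, and $F-G$ is its function (2.1) centred at $\xi_1$. By the induction hypothesis,

$$W(a,b)\ge c_{n-1}(r-G)^{(n-1)/2}.$$

Let $S$ be a random variable in $(0,r]$ with $\mathbb P(S\ge s)=(1-s/r)^{(n-1)/2}$. For $n=1$ this means $S=r$. If $|b|\le h_S(a)$, then $H_{a,b}$ meets $C_S$, and so $G\le S$. Hence, for all $a\neq0$ and all $b$,

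$$W(a,b)\ge c_{n-1}r^{(n-1)/2}\,\mathbb P\big(|b|\le h_S(a)\big).$$

Since $\int_{-h}^he^{b/2}db=2\sqrt{\psi(h)}$, we obtain

$$A(a)\ge2c_{n-1}r^{(n-1)/2}\,\mathbb E\sqrt{\psi(h_S(a))}.$$

Let $S'$ be an independent copy of $S$. Because $h_s(a)$ increases with $s$,

$$\Big(\mathbb E\sqrt{\psi(h_S(a))}\Big)^2\ge\mathbb E\,\psi\big(h_{\min(S,S')}(a)\big).$$

By Lemma 3.1, the $\nu$-integral of the right-hand side is at least

$$n\,\mathbb E\min(S,S')=n\int_0^r(1-s/r)^{n-1}ds=r.$$

Thus $\|A\|_{L^2(\nu)}\ge2c_{n-1}r^{n/2}$. Together with (3.2), this gives $W\ge2c_{n-1}r^{n/2}/\sqrt n=c_nr^{n/2}$. □

We can now state the main result.

THEOREM 3.1. *In every regular exponential family of dimension $d$, the following hold.*

(a) *For all $\theta_0\in\Theta$ and $r>0$,*

$$J\{\theta:K(\theta_0,\theta)\le r\}\ \ge\ \frac1{2\sqrt{(d+1)!}}\Big(\frac{2\sqrt r}{1+\sqrt r}\Big)^d .$$

(b) *For all $N\ge0$ and $t\in N\overline M$,*

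$$\mathcal J(t,N)\ \ge\ 2^{(d+2)/2}\gamma_Ne^{\hat\ell}\ \ge\ \sqrt{\frac2\pi}\Big(\frac2{N+d}\Big)^{d/2}e^{\hat\ell}\ \ge\ (N+d)^{-d/2}e^{\hat\ell}.\tag{3.3}$$

PROOF. (a) Apply Lemma 2.1 with $N=1$ and $\hat\theta=\theta_0$, and put $\Lambda=v^2$. Since $v^2-1-2\log v\ge(v-1)^2$, the set $\{F\le r\}$ is contained in $\{K(\theta_0,\theta)\le r\}\times\{|v-1|\le\sqrt r\}$. For the measure $\Lambda^{(d-1)/2}d\Lambda=2v^d\,dv$, the second factor has mass at most $4\sqrt r(1+\sqrt r)^d$. Now apply (3.1) with $n=d+1$.

(b) Suppose first that $N>0$ and $t/N\in M$. Integrating (3.1) against $e^{-r}dr$ shows that (2.3) is at least $2^{n/2}b_n$, where $n=d+1$ and

$$b_n^2=\frac{2^n\,\Gamma(n/2+1)^2}{n!}.$$

We have $b_2^2=2$, $b_3^2=3\pi/4$ and $b_{n+2}^2/b_n^2=(n+2)/(n+1)$. So $b_n\ge\sqrt2$, which is the first inequality.

For general $(t,N)$, fix $x_0\in M$. The function $\ell_0(\theta)=\langle\theta,x_0\rangle-k(\theta)$ is bounded above by some constant $c$. The pair $(t+\varepsilon x_0,N+\varepsilon)$ falls under the case just proved. Hence, for every $\theta$,

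$$e^{\varepsilon c}\mathcal J(t,N)\ge\mathcal J(t+\varepsilon x_0,N+\varepsilon)\ge2^{(d+2)/2}\gamma_{N+\varepsilon}\,e^{\ell(\theta)+\varepsilon\ell_0(\theta)}.$$

Let $\varepsilon\to0$ and take the supremum over $\theta$.

The remaining inequalities follow from

$$\gamma_N\ge(2\pi)^{-1/2}(N+d)^{-d/2}.\tag{3.4}$$

This is a consequence of the classical bounds $\Gamma(N+\frac12)\le\sqrt{2\pi}N^Ne^{-N}$ and $(\log\Gamma)'(y)\le\log y$. □

For a multinomial with all observations in one cell,

$$\mathcal J(t,N)=\frac{\pi^{d/2}\,\Gamma(N+\frac12)}{\Gamma(N+\frac{d+1}2)}\sim\Big(\frac\pi N\Big)^{d/2},\qquad\hat\ell=0.$$

So the factor $2$ in $(2/(N+d))^{d/2}$ cannot be raised above $\pi$.

3.2. *Minimax regret on the whole parameter space.* When $V<\infty$, Theorem 3.1 gives, for every $N$,

$$r_N(m_J)\le\frac d2\log(N+d)+\log V .\tag{3.5}$$

In particular, a finite Jeffreys integral implies finite regret in every dimension. The theorem also controls the contribution of the boundary closely enough to give the constant term.

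THEOREM 3.2. *In every regular exponential family of dimension $d$, the following hold.*

(a) *As $N\to\infty$, with limits in $(-\infty,+\infty]$,*

$$R_N-\frac d2\log\frac N{2\pi}\to\log V,\qquad \bar R_N-\frac d2\log\frac N{2\pi e}\to\log V .$$

(b) *If $V<\infty$, then for every $\varepsilon>0$ there is a prior $\Pi$, not depending on $N$, such that $r_N(m_\Pi)\le R_N+\varepsilon$ and $\bar r_N(m_\Pi)\le\bar R_N+\varepsilon$ for all large $N$.*

(c) *A prior $\Pi$ satisfies $\sup_{N\ge1}\{r_N(m_\Pi)-\frac d2\log N\}<\infty$ if and only if $\Pi\ge cJ$ for some $c>0$.*

The proof is in the Appendix. The next example shows that the theorem fails without regularity.

EXAMPLE 3.1. Let $d=2$ and $\mu=\mathcal N(0,1)\otimes\delta_0+\delta_0\otimes\eta$, where $\eta(dy)=e^{-|y|}(1+y^2)^{-1}dy$. Then $\Theta=\mathbb R\times[-1,1]$. The two variances are at most

$$1+\theta_1^2\qquad\text{and}\qquad \frac{2e^{-\theta_1^2/2}}{1-\theta_2^2},$$

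so $V<\infty$. On the other hand, taking $\theta=(x,0)$ gives $\hat p(x,0)\ge e^{x^2/2}/3$, which is not $\mu$-integrable. Hence $R_N\ge R_1=\infty$ for all $N\ge 1$.

3.3. *Connection with previous work.* The lower bounds in Theorem 3.2(a) are essentially those of [3, 19, 24]; the upper bounds are new. The device of adding prior mass near the boundary is due to Xie and Barron [26, 27]. Their estimates use the explicit Dirichlet integral, and Theorem 3.1 takes its place here.

Two steps in Section 3.1 have antecedents in convex geometry. The trace argument of Lemma 3.1 is in the spirit of Lewis's change of density [16] and of the bounds on total sensitivity in Woodruff and Yasuda [25]. The induction over slices resembles the proof by Gordon, Meyer and Reisner [8] of Mahler's inequality for zonoids.

## 4. Priors for hierarchical log-linear models.

4.1. *The marginal likelihood of an arbitrary table.* For the models of Section 2.2, inequality (3.3) can be reversed.

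PROPOSITION 4.1. *For all $N\ge0$ and $t\in NP$,*

$$\mathcal J(t,N)\le\sqrt{e/2}\;\Delta\,(4\pi e)^{(d+1)/2}\,\gamma_Ne^{\hat\ell}.\tag{4.1}$$

The proof is in the Appendix. Taking $N=0$ shows that $V<\infty$, so Theorem 3.2 applies to every hierarchical model. Put

$$c_{\mathcal D}=\log\Delta+\frac{d+1}2\log(2\pi e)\ \le\ \log d!+\frac32(d+1).$$

THEOREM 4.1. *For every hierarchical log-linear model, every $N\ge1$ and every table,*

$$\Big|\log m_J-\hat\ell+\log\frac{\gamma_0}{\gamma_N}\Big|\le c_{\mathcal D},\qquad \big|\log m_J-\hat\ell+R_N\big|\le c_{\mathcal D}.\tag{4.2}$$

*In particular, $r_N(m_J)\le R_N+c_{\mathcal D}$ and*

$$r_N(m_J)\le\rho_N(\mathcal D):=\frac d2\log(N+d)+d\log d+2(d+1).\tag{4.3}$$

PROOF. By (3.3) and (4.1), all the numbers $\log\{\mathcal J(t,N)/(\gamma_Ne^{\hat\ell})\}$, including that for $N=0$, lie in one interval of length at most $c_{\mathcal D}$. Since $m_J=\mathcal J(t,N)/\mathcal J(0,0)$, the first inequality follows.

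For fixed $N$, the numbers $\log(\hat p/m_J)$ therefore also lie in an interval of length $c_{\mathcal D}$. That interval contains $R_N$, because $e^{R_N}$ is the mean of $\hat p/m_J$ under $m_J$. This proves the second inequality. Finally, (4.3) follows from the first inequality, (3.4) and $\Gamma(\frac{d+1}2)\ge\sqrt\pi/2$. □

By Stirling's formula, $\log(\gamma_0/\gamma_N)=\frac d2\log N+O(d\log2d)$ with an absolute constant. So (4.2) is the approximation of Schwarz [20] and Haughton [11], with an error bound that involves only $d$. The bound does not depend on the number of cells, on the pattern of zeros, or on the existence of the maximum likelihood estimate.

COROLLARY 4.1. *Fix a hierarchical model.*

(a) *A prior $\Pi$ satisfies $\log m_\Pi=\hat\ell-\frac d2\log N+O(1)$, uniformly over all $N\geq1$ and all tables, if and only if $cJ\le\Pi\le c'J$ for some constants $0<c\le c'<\infty$.*

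(b) *The Jeffreys prior is asymptotically least favourable. Under this prior, the mutual information between $\theta$ and the sample is $\bar R_N+o(1)$.*

The proof is in the Appendix. We now turn to model selection. Give positive prior probabilities $w_{\mathcal D}$ to a collection of hierarchical models, equip each with its Jeffreys prior, and let $q=\sum_{\mathcal D}w_{\mathcal D}m_{J,\mathcal D}$. We also write $K$ for the divergence between two distributions on $\mathcal I$.

COROLLARY 4.2. *Let the observations be drawn from any distribution $p$ on $\mathcal I$, possibly with structural zeros.*

(a) *For every $N\ge1$,*

$$\frac1N\sum_{j=0}^{N-1}\mathbb E\,K\big(p,q(\cdot\mid X^j)\big)\le\min_{\mathcal D}\Big\{\inf_\theta K(p,p_{\mathcal D,\theta})+\frac{\rho_N(\mathcal D)+\log(1/w_{\mathcal D})}N\Big\}.$$

(b) *Suppose that the closure of some candidate model contains $p$. Among such models, those of least dimension have total posterior probability tending to $1$ in probability.*

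PROOF. (a) By the chain rule, the left-hand side is $N^{-1}\mathbb E\log\{p(X^N)/q(X^N)\}$. By (4.3), $q\ge w_{\mathcal D}e^{-\rho_N(\mathcal D)}p_{\mathcal D,\theta}$ for all $\mathcal D$ and $\theta$.

(b) Let $p_N$ be the empirical distribution, so that $NK(p_N,p)=O_P(1)$. For each model,

$$\hat\ell-\log p(X^N)=NK(p_N,p)-N\inf_\theta K(p_N,p_\theta).$$

If the closure of the model contains $p$, this lies between $0$ and $NK(p_N,p)$. Otherwise it tends to $-\infty$ linearly in $N$, by Pinsker's inequality. The conclusion follows from (4.2). □

4.2. *The Diaconis–Ylvisaker prior.* The prior $\Pi_{s,\alpha}$ of [17] has density proportional to $\exp\{\langle\theta,s\rangle-\alpha k(\theta)\}$, where $\alpha>0$ and $s/\alpha$ is interior to $P$. Represent each facet of $P$ by the affine function $g\ge0$ on $P$ that vanishes on the facet, scaled so that the smallest positive value among the $g(f_i)$ is $1$. Define

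$$\beta(s,\alpha)=\max_g\ \alpha\,g(s/\alpha).\tag{4.4}$$

If $(s,\alpha)$ comes from a fictive table with counts $u(i)$, then $\alpha g(s/\alpha)=\sum_iu(i)g(f_i)$. This is the fictive count lying off the facet, each cell being weighted by $g$.

THEOREM 4.2. *Let $m$ be the marginal likelihood of $\Pi_{s,\alpha}$ and let $\beta=\beta(s,\alpha)$. If $\beta\le\frac12$, then $r_N(m)=\frac d2\log N+O(1)$. In all cases,*

$$r_N(m)\ge\Big(\frac{d-1}2+\beta\Big)\log N-O(1).\tag{4.5}$$

*Hence the DY prior has regret $R_N+O(1)$ if and only if $\beta\le\frac12$.*

PROOF. Put $a_i=(1,f_i)$. By the Cauchy–Binet formula,

$$\det k''(\theta)=\det\sum_ip_\theta(i)\,a_ia_i^{\mathsf T}=\sum_B(\det a_B)^2\prod_{i\in B}p_\theta(i),\tag{4.6}$$

where $B$ runs over the sets of $d+1$ cells whose vectors $a_i$ are linearly independent.

Suppose that $\beta\le\frac12$. Fix $B$ and put $y=\frac12\sum_{i\in B}a_i-(\alpha,s)$. Extend each $g$ to a linear form $\tilde g$ on $\mathbb R^{d+1}$ by $\tilde g(1,x)=g(x)$. At least one cell of $B$ lies off the facet, so $\tilde g(y)\ge\frac12-\beta\ge0$. Since this holds for every facet, $y$ lies in the cone over $P$. That is, $y=\sum_i\omega_ia_i$ with all $\omega_i\ge0$. As $\log p_\theta(i)$ is linear in $a_i$,

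$$\prod_{i\in B}p_\theta(i)^{1/2}=e^{\langle\theta,s\rangle-\alpha k(\theta)}\prod_{i\in\mathcal I}p_\theta(i)^{\omega_i}\le e^{\langle\theta,s\rangle-\alpha k(\theta)}.$$

By (4.6), $\Pi_{s,\alpha}\ge cJ$ for some $c>0$, and the first assertion follows from Theorem 3.2. Inequality (4.5) is proved in the Appendix. □

Formula (4.6) also shows that the Jeffreys density is at least $ce^{-c'|\theta|}$. By Theorem 3.2(c), no normal prior on the log-linear parameters, such as those used by Dellaportas and Forster [5], has regret $\frac d2\log N+O(1)$.

**5. Examples.** In this section the fictive table has equal entries and total $\alpha$, as in the data analysis of [17].

5.1. *Decomposable models.* Letac and Massam [15] showed that the facets of $P$ are then given by the nonnegativity of the clique-marginal cell probabilities. So $\beta$ is the largest clique-marginal count of the fictive table. The hyper Dirichlet has regret of the minimax order exactly when all these counts are at most $\frac12$.

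Consider the model $bc|ace|ade|f$ selected in [17] for the Czech Autoworkers data. Here $d=14$, and $\beta=\alpha/2$ because of the clique $\{f\}$. The threshold is $\alpha=1$. For $\alpha=32$, the coefficient of $\log N$ in the regret is at least $22.5$, against the minimax value $7$.

5.2. *Cycles.* Take binary variables on a cycle of length $c\ge4$, so that $d=2c$. The facets are given by the edge-marginal cells and by the odd cycle inequalities (Padberg [18]; Barahona and Mahjoub [1]). To describe the latter, fix a set $O$ of edges of odd cardinality. Let $T(i)$ be the number of edges in $O$ whose endpoints agree in cell $i$, plus the number of edges outside $O$ whose endpoints differ.

The number $T$ is odd, the facet is $\{T=1\}$, and $g=(T-1)/2$. Under the uniform distribution $T$ has mean $c/2$, so

$$\beta=\alpha(c-2)/4 .$$

The threshold is $\alpha=2/(c-2)$. The common choice $\alpha=1$ thus has regret of the minimax order for the four-cycle, but for no longer cycle. The clique marginals alone would not reveal this.

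5.3. *A degenerate table.* Suppose that all $N$ observations of a $2\times2$ table fall in one cell. Both the independence model and the saturated model fit exactly. Their DY marginal likelihoods are of order $N^{-\alpha}$ and $N^{-3\alpha/4}$, respectively. For every $\alpha>0$, the Bayes factor therefore eventually favours the saturated model. Related behaviour was described by Steck and Jaakkola [22] and Suzuki [23]. Under the Jeffreys priors the orders are $N^{-1}$ and $N^{-3/2}$, and independence is selected, in agreement with Corollary 4.2.

**6. Further developments.** Three questions are left open. First, we conjecture that the best constant in (3.1) is attained, in the limit, by $n$ independent Poisson variables whose means tend to $0$. The right-hand side would then be $(\pi r)^{n/2}/\Gamma(n/2+1)$. Proposition 3.1 proves this for $n=1$ and is within a factor $(\pi/2)^{n/2}$ of it in general. Second, we do not know whether the term $\log\Delta$ in Theorem 4.1 is needed for hierarchical models. Third, our results concern the statistical behaviour of $m_J$ and not its computation. Theorem 4.1 reduces that computation to likelihood maximization only up to the additive error $c_{\mathcal D}$.

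## APPENDIX

**A.1. Proof of Theorem 3.2.** We use the standard Laplace approximation at interior points. If $A\subset\Theta$ is compact, then

$$\int_Ae^{-NK(\theta_0,\theta)}J(d\theta)=(2\pi/N)^{d/2}(1+o(1)),\tag{A.1}$$

uniformly for $\theta_0$ in compact subsets of the interior $A^\circ$. Let $A_N$ be the set of samples with $t/N\in\nabla k(A)$.

*Lower bounds.* Let $A$ be compact with nonempty interior, and put $\mathcal J_A=\int_Ap_\theta(x^N)J(d\theta)$. By Fubini's theorem,

$$\int_{A_N}\hat p\,d\mu^{\otimes N}=\int_A\mathbb E_\theta\big[\mathbf 1_{A_N}\,\hat p/\mathcal J_A\big]\,J(d\theta).$$

For $\theta\in A^\circ$, the maximum likelihood estimate $\hat\theta$ converges to $\theta$ almost surely. So (A.1) and Fatou's lemma give

$$\liminf_{N\to\infty}\,(2\pi/N)^{d/2}\int_{A_N}\hat p\,d\mu^{\otimes N}\ge J(A^\circ).\tag{A.2}$$

Letting $A$ exhaust $\Theta$ gives the lower bound for $R_N$.

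Clarke and Barron [3] proved that, when $\theta$ is restricted to such a set $A$, the minimax redundancy is $\frac d2\log\frac N{2\pi e}+\log J(A)+o(1)$. This quantity is at most $\bar R_N$, and exhausting $\Theta$ gives the lower bound for $\bar R_N$. Part (a) is now proved when $V=\infty$.

*Upper bounds.* Assume that $V<\infty$. Since $\int\mathcal J(t,N)\,d\mu^{\otimes N}=V$, inequality (3.3) shows that $\hat\ell<\infty$ for almost every sample. Fix $\varepsilon\in(0,1)$ and choose a nonempty compact set $C\subset\Theta$ with

$$J(\Theta\setminus C)\le\tfrac12\,\varepsilon V(2\pi e)^{-d/2}.$$

Let $C'\subset\Theta$ be a compact set containing $C$ in its interior, and define

$$\Pi=(1-\varepsilon)\frac JV+\varepsilon\,\frac{J|_{\Theta\setminus C}}{J(\Theta\setminus C)} .$$

If $t/N\in\nabla k(C')$, then (A.1), applied to a compact neighbourhood of $C'$, gives uniformly

$$\int e^{\ell-\hat\ell}\,d\Pi\ge(1-\varepsilon-o(1))\,\frac{(2\pi/N)^{d/2}}V.\tag{A.3}$$

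Now let $t/N\in\overline M\setminus\nabla k(C')$, with $\hat\ell<\infty$. Put

$$r_0=\min\{K(\theta_0,\theta):\theta_0\in\partial C',\ \theta\in C\}>0 .$$

For $\theta\in C$, the quantity $(\hat\ell-\ell(\theta))/N$ is a nonnegative convex function of $t/N$ that vanishes at $\nabla k(\theta)$. The segment from $\nabla k(\theta)$ to $t/N$ meets $\nabla k(\partial C')$, where this function is at least $r_0$. Hence $\ell-\hat\ell\le-Nr_0$ on $C$. By Theorem 3.1(b),

$$\int_{\Theta\setminus C}e^{\ell-\hat\ell}\,dJ\ge(N+d)^{-d/2}-Ve^{-Nr_0}\ge\tfrac12N^{-d/2}$$

for all $N$ beyond a threshold that does not depend on $t$. By the choice of $C$,

$$\int e^{\ell-\hat\ell}\,d\Pi\ge\frac{(2\pi e/N)^{d/2}}V.\tag{A.4}$$

Inequalities (A.3) and (A.4) together give

$$r_N(m_\Pi)\le\frac d2\log\frac N{2\pi}+\log\frac V{1-\varepsilon}+o(1).\tag{A.5}$$

We turn to the redundancy. If $\theta_0\notin C'$, we apply Jensen's inequality to the convex map $u\mapsto\log\int e^u\,d\Pi$, and then (A.4) with $t=N\nabla k(\theta_0)$. This gives

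$$\mathbb E_{\theta_0}\log\frac{p_{\theta_0}}{m_\Pi}\le-\log\int e^{-NK(\theta_0,\theta)}\Pi(d\theta)\le\frac d2\log\frac N{2\pi e}+\log V .$$

If $\theta_0\in C'$, we use instead

$$\mathbb E_{\theta_0}\log\frac{p_{\theta_0}}{m_\Pi}\le r_N(m_\Pi)-\mathbb E_{\theta_0}[\hat\ell-\ell(\theta_0)].$$

Along any convergent sequence of parameters in $C'$, the nonnegative variable $\hat\ell-\ell(\theta_0)$ converges in law to $\frac12\chi^2_d$. This follows from the central limit theorem and a Taylor expansion. By Fatou's lemma and compactness, its expectation is at least $d/2-o(1)$ uniformly on $C'$. With (A.5), we obtain

$$\bar r_N(m_\Pi)\le\frac d2\log\frac N{2\pi e}+\log\frac V{1-\varepsilon}+o(1).$$

Since $\varepsilon$ is arbitrary, (a) and (b) follow.

*Part* (c). If $\Pi\ge cJ$, then $m_\Pi\ge c(N+d)^{-d/2}\hat p$ by (3.3). Conversely, suppose that $m_\Pi\ge cN^{-d/2}\hat p$ almost everywhere for all $N$. For compact $A$, the law of large numbers and bounded convergence give

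$$\Pi(A^\circ)\le\liminf_N\int_{A_N}m_\Pi\,d\mu^{\otimes N}\le\limsup_N\int_{A_N}m_\Pi\,d\mu^{\otimes N}\le\Pi(A).\tag{A.6}$$

By (A.2), $\Pi(A)\ge c(2\pi)^{-d/2}J(A^\circ)$. Exhausting an open set by compact sets gives $\Pi\ge c(2\pi)^{-d/2}J$ on open sets. By outer regularity, the same holds on all Borel sets. □

**A.2. Proof of Proposition 4.1.** We count the zeros of a random polynomial system, following the method of Edelman and Kostlan [7].

Suppose first that $N>0$ and $t/N\in M$, and use the notation of Lemma 2.1 with $n=d+1$ and $a_i=(1,f_i)$. Define $v:\mathbb R^n\to\mathbb R^{\mathcal I}$ by

$$v_i(\xi)=e^{\langle\xi,a_i\rangle/2}-e^{\langle\xi_0,a_i\rangle/2},$$

and let $T$ be its Jacobian matrix. Then $L''=4T^{\mathsf T}T$. Also $F\ge|v|^2$, because $e^b-1-b\ge(e^{b/2}-1)^2$.

Let $G$ be an $n\times|\mathcal I|$ matrix of independent standard normal variables. For $z\in\mathbb R^n$, the system $Gv(\xi)=z$ is polynomial in the variables $e^{\xi_j/2}$, with exponents in $\{0\}\cup\{a_i\}$. The theorem of Kushnirenko [14] bounds the number of its isolated solutions in $(\mathbb C\setminus\{0\})^n$ by

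$$n!\operatorname{vol}\operatorname{conv}(\{0\}\cup\{a_i\})=\Delta .$$

This bound applies in particular to the real solutions $\xi$ at which $\det GT\ne0$. By the area formula, for $\lambda>0$,

$$\int|\det GT|\,e^{-\lambda|Gv|^2/2}\,d\xi\le\Delta\,(2\pi/\lambda)^{n/2}.\tag{A.7}$$

We take expectations in (A.7). For fixed $\xi$, the exponential weight contributes a factor $(1+\lambda|v|^2)^{-n/2}$ and changes the covariance of each row of $G$ to $\Sigma=(I+\lambda vv^{\mathsf T})^{-1}$. Since $\Sigma$ is a rank one perturbation of the identity,

$$\det(T^{\mathsf T}\Sigma T)\ge\frac{\det(T^{\mathsf T}T)}{1+\lambda|v|^2}.$$

The expected absolute determinant of an $n\times n$ standard normal matrix is $2^{n/2}\Gamma(\frac{n+1}2)/\sqrt\pi$. Therefore

$$\int(1+\lambda|v|^2)^{-(n+1)/2}\sqrt{\det T^{\mathsf T}T}\,d\xi\le\Delta\Big(\frac\pi\lambda\Big)^{n/2}\frac{\sqrt\pi}{\Gamma(\frac{n+1}2)}.$$

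Choose $\lambda=1/x$ with $x=(n+1)/2$. The weight on the left is then at least $e^{-|v|^2}\ge e^{-F}$. Using $\Gamma(x)\ge\sqrt{2\pi}\,x^{n/2}e^{-x}$, we obtain

$$\int e^{-F}\sqrt{\det L''}\,d\xi\le\sqrt{e/2}\;\Delta\,(4\pi e)^{n/2}.$$

By (2.3), this is (4.1).

For general $(t,N)$, apply the result to $(t+\varepsilon x_0,N+\varepsilon)$ with $x_0\in M$. The added term $\varepsilon\{\langle\theta,x_0\rangle-k(\theta)\}$ is a nonnegative combination of the $\log p_\theta(i)$, so it does not increase $\hat\ell$. Let $\varepsilon\to0$ and use Fatou's lemma. □

**A.3. Proof of Corollary 4.1.** (a) Sufficiency follows from Theorem 4.1. For necessity, Theorem 3.2(c) gives $\Pi\ge cJ$. Moreover, the hypothesis and (3.3) give $m_\Pi\le c''m_J$ on all tables, for some constant $c''$. Applying (A.6) to both priors yields $\Pi(A^\circ)\le c''J(A)/V$ for every compact $A$. Letting $A$ decrease to a given compact set, and then using inner regularity, gives $\Pi\le c''J/V$.

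(b) Under the joint law of $\theta$ and the sample, the mutual information is

$$\mathbb E\log(\hat p/m_J)-\mathbb E[\hat\ell-\ell(\theta)].$$

By Theorem 4.1, $\log(\hat p/m_J)-\frac d2\log\frac N{2\pi}$ is bounded. It converges almost surely to $\log V$, by (A.1) and the exponential decay of $e^{\ell-\hat\ell}$ outside a neighbourhood of the true parameter.

The variable $\hat\ell-\ell(\theta)$ converges in law to $\frac12\chi_d^2$. It is uniformly integrable, because (3.3) and (4.1), applied at $(t/2,N/2)$ and at $(t,N)$, give

$$\mathbb E\big[e^{(\hat\ell-\ell(\theta))/2}\mid x^N\big]=\frac{\int e^{(\ell-\hat\ell)/2}\,dJ}{\int e^{\ell-\hat\ell}\,dJ}\le e^{c_{\mathcal D}}\frac{\gamma_{N/2}}{\gamma_N}=O(1).$$

So the mutual information is $\frac d2\log\frac N{2\pi e}+\log V+o(1)$, and Theorem 3.2(a) completes the proof. □

**A.4. Proof of (4.5).** Let $g$ attain the maximum in (4.4). Put $\mathcal I_0=\{i:g(f_i)=0\}$ and choose a cell $i_*$ with $g(f_{i_*})=1$. Complete $g$ to a system of affine coordinates $(b,g)\in\mathbb R^{d-1}\times\mathbb R$. After a linear change of the parameter to $(\eta,\tau)$,

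$$p_\theta(i)\propto\exp\{\langle\eta,b(f_i)\rangle-\tau g(f_i)\}.$$

Define

$$Z_0(\eta)=\sum_{i\in\mathcal I_0}e^{\langle\eta,b(f_i)\rangle},\qquad q_\eta(i)=\frac{e^{\langle\eta,b(f_i)\rangle}}{Z_0(\eta)}\quad(i\in\mathcal I_0),\qquad w=\frac{e^{\langle\eta,b(f_{i_*})\rangle-\tau}}{Z_0(\eta)}.$$

The distributions $q_\eta$ form a minimal exponential family of dimension $d-1$ on $\mathcal I_0$.

Consider a sample contained in $\mathcal I_0$ whose cell counts on $\mathcal I_0$ differ by at most one. The normalizing sum of $p_\theta$ is at least $Z_0(1+w)$, so

$$p_\theta(x^N)\le q_\eta(x^N)(1+w)^{-N}.$$

Letting $\tau\to\infty$ in $p_\theta$ also shows that $\hat p\ge\sup_\eta q_\eta(x^N)$.

Below, $c$ denotes constants that do not depend on $N$. The prior density is at most

$$c\,e^{\alpha\langle\eta,b(s/\alpha)\rangle-\beta\tau}Z_0(\eta)^{-\alpha}\le c\,e^{c|\eta|}w^\beta .$$

For fixed $\eta$ we have $|d\tau|=dw/w$. For large $N$,

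$$\int_0^\infty w^{\beta-1}(1+w)^{-N}dw=\frac{\Gamma(\beta)\Gamma(N-\beta)}{\Gamma(N)}\le cN^{-\beta}.$$

Hence

$$m(x^N)\le cN^{-\beta}\int q_\eta(x^N)\,e^{c|\eta|}\,d\eta .$$

The empirical distribution converges to the uniform distribution $q_0$ on $\mathcal I_0$. By the Laplace approximation at this interior point and the concavity of the log-likelihood, the last integral is at most $cN^{-(d-1)/2}\sup_\eta q_\eta(x^N)$. When $d=1$ there is no integral and this step is not needed. Thus $m(x^N)\le cN^{-\beta-(d-1)/2}\,\hat p(x^N)$, which is (4.5). □

## REFERENCES

[1] Barahona, F. and Mahjoub, A. R. (1986). On the cut polytope. *Math. Programming* **36** 157–173.

[2] Barndorff-Nielsen, O. (1978). *Information and Exponential Families in Statistical Theory*. Wiley, Chichester.

[3] Clarke, B. S. and Barron, A. R. (1994). Jeffreys' prior is asymptotically least favorable under entropy risk. *J. Statist. Plann. Inference* **41** 37–60.

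[4] Dawid, A. P. and Lauritzen, S. L. (1993). Hyper Markov laws in the statistical analysis of decomposable graphical models. *Ann. Statist.* **21** 1272–1317.

[5] Dellaportas, P. and Forster, J. J. (1999). Markov chain Monte Carlo model determination for hierarchical and graphical log-linear models. *Biometrika* **86** 615–633.

[6] Diaconis, P. and Ylvisaker, D. (1979). Conjugate priors for exponential families. *Ann. Statist.* **7** 269–281.

[7] Edelman, A. and Kostlan, E. (1995). How many zeros of a random polynomial are real? *Bull. Amer. Math. Soc.* **32** 1–37.

[8] Gordon, Y., Meyer, M. and Reisner, S. (1988). Zonoids with minimal volume-product: A new proof. *Proc. Amer. Math. Soc.* **104** 273–276.

[9] Grünwald, P. D. (2007). *The Minimum Description Length Principle*. MIT Press, Cambridge, MA.

[10] Grünwald, P. and Harremoës, P. (2009). Finiteness of redundancy, regret, Shtarkov sums and Jeffreys integrals in exponential families. *Proc. IEEE Int. Symp. Information Theory*. See also arXiv:0903.5399.

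[11] Haughton, D. M. A. (1988). On the choice of a model to fit data from an exponential family. *Ann. Statist.* **16** 342–355.

[12] Jeffreys, H. (1946). An invariant form for the prior probability in estimation problems. *Proc. Roy. Soc. London Ser. A* **186** 453–461.

[13] Krichevsky, R. E. and Trofimov, V. K. (1981). The performance of universal encoding. *IEEE Trans. Inform. Theory* **27** 199–207.

[14] Kushnirenko, A. G. (1976). Newton polytopes and the Bezout theorem. *Funct. Anal. Appl.* **10** 233–235.

[15] Letac, G. and Massam, H. (2012). Bayes factors and the geometry of discrete hierarchical loglinear models. *Ann. Statist.* **40** 861–890.

[16] Lewis, D. R. (1978). Finite dimensional subspaces of $L_p$. *Studia Math.* **63** 207–212.

[17] Massam, H., Liu, J. and Dobra, A. (2009). A conjugate prior for discrete hierarchical log-linear models. *Ann. Statist.* **37** 3431–3467.

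[18] Padberg, M. (1989). The Boolean quadric polytope: Some characteristics, facets and relatives. *Math. Programming* **45** 139–172.

[19] Rissanen, J. (1996). Fisher information and stochastic complexity. *IEEE Trans. Inform. Theory* **42** 40–47.

[20] Schwarz, G. (1978). Estimating the dimension of a model. *Ann. Statist.* **6** 461–464.

[21] Shtarkov, Y. M. (1987). Universal sequential coding of single messages. *Probl. Inf. Transm.* **23** 175–186.

[22] Steck, H. and Jaakkola, T. (2002). On the Dirichlet prior and Bayesian regularization. *Advances in Neural Information Processing Systems* **15**.

[23] Suzuki, J. (2016). A theoretical analysis of the BDeu scores in Bayesian network structure learning. arXiv:1607.04427.

[24] Takeuchi, J. and Barron, A. R. (2024). Asymptotically minimax regret by Bayes mixtures. arXiv:2406.17929.

[25] Woodruff, D. P. and Yasuda, T. (2023). Sharper bounds for $\ell_p$ sensitivity sampling. *Proc. 40th Int. Conf. Machine Learning*.

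[26] Xie, Q. and Barron, A. R. (1997). Minimax redundancy for the class of memoryless sources. *IEEE Trans. Inform. Theory* **43** 646–657.

[27] Xie, Q. and Barron, A. R. (2000). Asymptotic minimax regret for data compression, gambling, and prediction. *IEEE Trans. Inform. Theory* **46** 431–445.
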